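\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\goe{\mathfrak g}
\newcommand\hoe{\mathfrak h}
\newcommand\aoe{\mathfrak a}
\newcommand\boe{\mathfrak b}
\newcommand\coe{\mathfrak c}
\newcommand\koe{\mathfrak k}
\newcommand\soe{\mathfrak s}
\newcommand\toe{\mathfrak t}
\renewcommand\div{\operatorname{div}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ric{\operatorname{ric}}
\newcommand\vol{\operatorname{vol}}
\newcommand\supp{\operatorname{supp}}
\newcommand\Diff{\operatorname{Diff}}

\begin{document}

\title{Totally geodesic groups of exact diffeomorphisms beyond the K\"ahler case}
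\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the closed symplectic manifolds admitting a compatible metric
for which the Hamiltonian diffeomorphisms are $L^2$-totally geodesic among the
symplectic ones. The condition is that every flux class comes from a torus
action, by vector fields whose weights add up to zero at each of their zeros.
Dropping the condition on the weights gives exactly the manifolds on which some
Riemannian metric, or some Sobolev metric of prescribed order $s\neq-1$, has
this property. The volume preserving case is settled for all real orders. This
extends, and in one point corrects, the classification of Haller, Teichmann and
Vizman.
\end{abstract}
\maketitle

\section{Introduction}

According to Arnold \cite{A}, an ideal fluid on a closed Riemannian manifold
$M$ moves along a geodesic in the group of volume preserving diffeomorphisms.
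The subgroup of exact diffeomorphisms is totally geodesic when a fluid which
starts without flux never acquires any. The same question arises for the
Hamiltonian diffeomorphisms inside the symplectic ones. Haller, Teichmann and
Vizman \cite{HTV} proved that, for the $L^2$-metric, either subgroup is totally
geodesic exactly if all harmonic $1$-forms are parallel, provided that in the
symplectic case $M$ is K\"ahler. For almost K\"ahler manifolds they found a
criterion in terms of Killing fields, but no classification. Later Modin,
Perlmutter, Marsland and McLachlan \cite{MPMM} studied conditions on the metric
which make a given subgroup totally geodesic, and constructed such metrics.

We remove both the K\"ahler assumption and the restriction to $L^2$-metrics.
Call a space of vector fields a toral complement if it comes from a torus
action preserving the given form, and contains exactly one field in each flux
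class. Our main results, Theorems~\ref{thm_any} and~\ref{thm_comp}, say that on
a closed connected symplectic manifold the Hamiltonian group is totally geodesic
\begin{enumerate}
\item for the $L^2$-metric of some compatible Riemannian metric iff there is a
toral complement whose elements have weight sum zero at each of their zeros;
\item for the $L^2$-metric of some Riemannian metric, or equivalently for some
Sobolev metric of prescribed order $s\neq-1$, iff there is a toral complement;
\item for some Sobolev metric of order $-1$ in every case.
\end{enumerate}
The first class contains a $6$-manifold with $b_1=1$ and Euler characteristic
$32$, and the second class is strictly larger than the first, see
section~\ref{final}. The second statement also holds for volume forms, with no
exceptional order if $\dim M\geq3$. Theorems~\ref{thm_vol} and~\ref{thm_ak}
treat a given Riemannian or almost K\"ahler metric, for all real orders. They
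also correct the description in \cite{HTV} of $M$ as a twisted product, where
the first Betti number of the fiber is asserted to vanish, see
Remark~\ref{rem_corr}.

The main work is to make $b_1(M)$ given closed $1$-forms harmonic
simultaneously, by an invariant and compatible metric. For one form with
nondegenerate zeros, and without these constraints, this is the problem solved
by Calabi \cite{C}. We use an elliptic perturbation near the singular set of
the moment map and integration over the fibers away from it. The idea of
detecting Killing fields with rapidly varying exact test fields is taken from
\cite{HTV}.

Throughout, $M$ is closed and connected, of dimension $n\geq2$, and $\sigma$ is
a volume form $\mu$ or a symplectic form $\omega$. In the second case $n=2m$
and $\mu=\omega^m/m!$. Surfaces are counted as symplectic wherever the two
cases differ. The Lie algebras of the groups
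$\Diff_{\rm ex}(M,\sigma)\subseteq\Diff(M,\sigma)$ are
$$
\hoe=\{X:i_X\sigma\text{ is exact}\}\subseteq\goe=\{X:di_X\sigma=0\}.
$$
We have $[\goe,\goe]\subseteq\hoe$, and the flux $X\mapsto[i_X\sigma]$
identifies $\goe/\hoe$ with $H^{n-1}(M;\RR)$ or $H^1(M;\RR)$, a space of
dimension $b_1(M)$.

A \emph{Sobolev metric of order} $s\in\RR$ is the right invariant metric given
by a positive definite scalar product
$$
\langle X,Z\rangle=\int_M(AX)(Z)\,\mu
$$
on vector fields, where $A:\mathfrak X(M)\to\Omega^1(M)$ is a classical
pseudodifferential operator of order $2s$ with positive definite principal
symbol $a(\xi)$. Identify $TM$ with $T^*M$ by a metric with volume form $\mu$.
The $L^2$-projection $\Pi$ onto $\goe$ or $\hoe$ is pseudodifferential by Hodge
theory, and $\Pi A\Pi+(1-\Pi)A(1-\Pi)$ is elliptic and positive, hence
invertible on smooth fields. Thus the transposes $\operatorname{ad}(X)^{\mathsf T}$
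exist and $\goe=\hoe\oplus\hoe^\perp$.

The $L^2$-metric $\int_Mg(X,Z)\vol_g$ of any Riemannian metric $g$ has order
$0$. Further examples are
$$
\langle X,Z\rangle_s=\big((1+\Delta)^si_X\sigma,\,i_Z\sigma\big)_{L^2(g)},
\qquad\text{with}\quad\hoe^\perp=\{Y:i_Y\sigma\text{ is harmonic}\},
$$
where $\Delta$ is the Hodge Laplacian of $g$. We call $g$ \emph{adapted} if
$\vol_g=\mu$ in the volume case, and if $g=\omega(\cdot,J\cdot)$ with $J^2=-1$
in the symplectic case. Such $g$ and $J$ are also called compatible with
$\omega$. For adapted $g$, the product $\langle\cdot,\cdot\rangle_0$ is the
$L^2$-metric.

As in \cite{HTV}, \emph{totally geodesic} means that
$\operatorname{ad}(X)^{\mathsf T}X\in\hoe$ for all $X\in\hoe$. Equivalently,
$\langle[Y,X],X\rangle=0$ for all $X\in\hoe$ and $Y\in\hoe^\perp$. The flow
$\varphi_t$ of $Y$ preserves $\hoe$, and the derivative of
$\langle\varphi_t^*X,\varphi_t^*X\rangle$ is
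$2\langle[Y,\varphi_t^*X],\varphi_t^*X\rangle$. This gives

\begin{lemma}\label{lem_flow}
$\hoe$ is totally geodesic iff the flow of every $Y\in\hoe^\perp$ preserves the
restriction of the scalar product to $\hoe$.
\end{lemma}

\section{Statement and proof of the results}\label{results}

We first show that the scalar product on $\hoe$ determines a Riemannian metric
on $M$.

\begin{lemma}\label{lem_symbol}
Fix a Sobolev metric of order $s$, and let $\mathcal G$ be the group of
diffeomorphisms which preserve $\sigma$ and the scalar product on $\hoe$.
\begin{enumerate}
\item $\mathcal G$ preserves a Riemannian metric, unless $\sigma$ is symplectic
and $s=-1$.
\item For $\langle\cdot,\cdot\rangle_s$ with $g$ adapted, $\mathcal G$ preserves
$g$, whatever the value of $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta$ be a form of degree $\deg\sigma-2$, and $f$ a function with
$df\neq0$ on $\supp\eta$. Define $V$ and $X_\lambda\in\hoe\otimes\CC$ by
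$i_V\sigma=df\wedge\eta$ and
$i_{X_\lambda}\sigma=(\sqrt{-1}\lambda)^{-1}d(e^{\sqrt{-1}\lambda f}\eta)$.
Then $X_\lambda=e^{\sqrt{-1}\lambda f}(V+\lambda^{-1}V')$ with $V'$ independent
of $\lambda$. The defining property of the principal symbol gives
$$
\lim_{\lambda\to\infty}\lambda^{-2s}\langle X_\lambda,\overline{X_\lambda}\rangle
=\int_Ma(df)(V,V)\,\mu.
$$
Pulling back $X_\lambda$ by an element of $\mathcal G$ amounts to pulling back
$f$ and $\eta$. Multiplying $\eta$ by bump functions, we conclude that
$a(\xi)(v,v)$ is $\mathcal G$-invariant on the pairs with $\xi\neq0$ and
$i_v\sigma\in\xi\wedge\Lambda^*T^*M$.

In the symplectic case, $q(\xi)=a(\xi)(v,v)$ with $i_v\omega=\xi$ is thus an
invariant positive function, homogeneous of degree $2s+2$. If $s\neq-1$, the
integral of $\xi\otimes\xi$ over $\{q^{1/(2s+2)}\leq1\}\subseteq T_x^*M$, with
respect to the measure given by $\mu$, is an invariant Riemannian metric. In
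the situation of (2) we have $q=|\xi|^{2s+2}$, so $g$ is invariant if
$s\neq-1$. For $s=-1$ and $i_X\omega=df$,
$$
\langle X,X\rangle_{-1}=\|f\|_{L^2}^2-\big((1+\Delta)^{-1}f,f\big)_{L^2}.
$$
As $\mathcal G$ preserves the first term, it commutes with $\Delta$ on
functions, and so preserves $g$.

In the volume case $n\geq3$, and the pairs in question are those with
$\xi(v)=0$. In the situation of (2) we have $a(\xi)(v,v)=|\xi|^{2s}|v|^2$. So
the differentials of elements of $\mathcal G$ are conformal on every
hyperplane, hence conformal, hence isometric.

For (1), consider frames $e=(e_1,\dots,e_n)$ of volume one, with dual frames
$(e^i)$, and the invariant functions
$$
R(e)=\frac{a(e^1)(e_2,e_2)}{a(e^1)(e_3,e_3)},\qquad
E(e)=\int_{SO(n)}R(ek)^n\,dk.
$$
For an auxiliary adapted metric, $R(e)\geq c|e_2|^2/|e_3|^2$, where $c$ denotes
positive constants. View $e$ as a map $\RR^n\to T_xM$ with singular values
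$\lambda_1\geq\dots\geq\lambda_n$, attained at orthonormal vectors
$v_1,\dots,v_n$, and put $\kappa=\lambda_1/\lambda_n$. The $k\in SO(n)$ whose
columns satisfy $|k_3-v_n|\leq1/(4\kappa)$ and $k_2\cdot v_1\geq1/2$ form a set
of measure at least $c\kappa^{1-n}$. On this set $|ek_2|\geq\lambda_1/2$ and
$|ek_3|\leq2\lambda_n$. Hence $E\geq c\kappa^{n+1}$, and $E$ is proper. Choose
$\chi\in C_c^\infty(\RR)$, $\chi\geq0$, such that $\chi\circ E$ does not vanish
identically over any point of $M$. Integrating
$\chi(E(e))\sum_ie^i\otimes e^i$ over the frames at $x$, with the Haar measure
of $SL(n,\RR)$, gives an invariant Riemannian metric.
\end{proof}

By Lemmas~\ref{lem_flow} and~\ref{lem_symbol}, for adapted $g$ and any real $s$,
\begin{equation}\label{killing}
\hoe\text{ is totally geodesic for }\langle\cdot,\cdot\rangle_s
\iff Y\text{ is Killing whenever }i_Y\sigma\text{ is harmonic}.
\end{equation}
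For $s=0$ this is in \cite{HTV}.

\begin{definition}
Let a lattice $\Lambda\subseteq\RR^k$ act by orientation preserving isometries
on a closed connected oriented Riemannian manifold $F$. Following \cite{HTV},
we call the quotient $\RR^k\times_\Lambda F$ of the Riemannian product a
\emph{twisted product}. It is a K\"ahler twisted product if $\RR^k=\CC^{k/2}$,
$F$ is K\"ahler and $\Lambda$ acts holomorphically.
\end{definition}

\begin{definition}
A \emph{toral complement} is a subspace $\aoe\subseteq\goe$ with
$\goe=\hoe\oplus\aoe$, contained in the Lie algebra $\toe$ of a torus $T$ which
acts effectively on $M$ and preserves $\sigma$. In the symplectic case, the
linearization of $Y\in\aoe$ at a zero $x$ has eigenvalues
$\sqrt{-1}w_1,\dots,\sqrt{-1}w_m$ on $(T_xM,J)$, where $J$ is compatible and
invariant under $Y$. These \emph{weights} $w_j$ do not depend on $J$. We call
$\aoe$ \emph{balanced} if $w_1+\dots+w_m=0$ for every $Y\in\aoe$ and every zero
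of $Y$.
\end{definition}

\begin{theorem}\label{thm_vol}
Let $(M,g)$ be a closed connected oriented Riemannian manifold, $\sigma=\vol_g$
and $s\in\RR$. The following are equivalent:
\begin{enumerate}
\item $\Diff_{\rm ex}(M,\sigma)$ is totally geodesic for
$\langle\cdot,\cdot\rangle_s$.
\item All harmonic $1$-forms are parallel.
\item $M$ is a twisted product $\RR^k\times_\Lambda F$ with
$H^1(F;\RR)^\Lambda=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The form $i_Y\sigma$ is harmonic iff $Y^\flat$ is, and a field with closed
$Y^\flat$ is Killing iff it is parallel. So (1)$\Leftrightarrow$(2) follows from
\eqref{killing}.

Harmonic forms on a twisted product are invariant under the translations of
$\RR^k$, which are isometries isotopic to the identity. A harmonic $1$-form
therefore equals $\sum c_i\,dt_i+\eta$, with constants $c_i$ and a
$\Lambda$-invariant harmonic form $\eta$ on $F$. Thus
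$b_1(M)=k+\dim H^1(F;\RR)^\Lambda$, and (3) implies (2).

Conversely assume (2), and argue as in \cite{HTV}. Integrating the harmonic
forms gives a Riemannian submersion $M\to\RR^k/\Lambda$ with $k=b_1(M)$. It is
onto on fundamental groups, so its fiber $F$ is connected. The flows of the
parallel fields identify $M$ with $\RR^k\times_\Lambda F$. The formula for
$b_1(M)$ now gives $H^1(F;\RR)^\Lambda=0$.
\end{proof}

Write $\beta_Y=i_Y\omega$, and let
$N(X,Z)=[JX,JZ]-J[JX,Z]-J[X,JZ]-[X,Z]$ be the Nijenhuis tensor. For compatible
$g$ we have $\beta_Y=(JY)^\flat$. So for $Y\in\goe$, the form $\beta_Y$ is
harmonic iff $\div JY=0$.

\begin{theorem}\label{thm_ak}
Let $(M,g,J,\omega)$ be closed, connected and almost K\"ahler, let $s\in\RR$,
and put $\aoe=\{Y:\beta_Y\text{ is harmonic}\}$. The following are equivalent:
\begin{enumerate}
\item $\Diff_{\rm ex}(M,\omega)$ is totally geodesic for
$\langle\cdot,\cdot\rangle_s$.
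\item $\aoe$ is a balanced toral complement and consists of Killing fields.
\item $4\int_M\ric(Y,Y)\mu=\int_M|\beta_Y\circ N|^2\mu$ for all $Y\in\aoe$,
with the norm of $2$-forms.
\end{enumerate}
If they hold, then all harmonic $1$-forms are parallel iff $\beta_Y\circ N=0$
for all $Y\in\aoe$. For K\"ahler $M$, they hold iff $M$ is a K\"ahler twisted
product with $H^1(F;\RR)^\Lambda=0$.
\end{theorem}

\begin{proof}
By \eqref{killing}, (2) implies (1), and (1) implies that $\aoe$ consists of
Killing fields. These preserve harmonic forms, so
$i_{[Y,Y']}\omega=L_Y\beta_{Y'}=0$ for $Y,Y'\in\aoe$. Hence the closure of
$\exp\aoe$ in the isometry group is a torus. At a zero of $Y\in\aoe$ we have
$0=\div JY=\tr(J\nabla Y)=-2\sum w_j$. This proves (2).

For (3), let $Y\in\aoe$, $\beta=\beta_Y$ and $\gamma=Y^\flat=\beta\circ J$. Then
$\delta\gamma=0$. The form $d\gamma$ is primitive, because
$\gamma\wedge\omega^{m-1}$ is a constant multiple of $*\beta$. Split
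$d\gamma=\psi^++\psi^-$ into its $J$-invariant and anti-invariant parts. For
$m\geq2$ we have
$d\gamma\wedge d\gamma\wedge\omega^{m-2}=(m-2)!\,(|\psi^-|^2-|\psi^+|^2)\mu$,
so $\|\psi^+\|=\|\psi^-\|$ by Stokes' theorem. For $m=1$ both parts vanish.
From $d\beta=0$ we get
$$
\beta(N(X,Z))=d\gamma(JX,Z)+d\gamma(X,JZ)=2\psi^-(JX,Z),
$$
and hence $\|\beta\circ N\|^2=2\|d\gamma\|^2$. Bochner's formula reads
$$
\|d\gamma\|^2=\|\nabla\gamma\|^2+\int_M\ric(Y,Y)\mu,\qquad
\|\nabla\gamma\|^2=\tfrac14\|L_Yg\|^2+\tfrac12\|d\gamma\|^2,
$$
with the tensor norm on $\nabla\gamma$ and $L_Yg$. Therefore
$$
\|L_Yg\|^2=\|\beta\circ N\|^2-4\int_M\ric(Y,Y)\mu,
$$
and (1)$\Leftrightarrow$(3) follows from \eqref{killing}.

Assume (1). If all $\beta_Y\circ N$ vanish, the forms $Y^\flat$ are closed and
Killing. They form a space of parallel forms of dimension $b_1(M)$, which must
be the space of harmonic forms. Conversely, if $\beta_Y$ is parallel, then the
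Killing field $JY$ preserves the harmonic form $\omega$. So
$\gamma=-i_{JY}\omega$ is closed and $\beta_Y\circ N=0$.

In the K\"ahler case $N=0$, and parallel fields are holomorphic and form a
$J$-invariant space. So under (1) the twisted product of Theorem~\ref{thm_vol}
is K\"ahler. Conversely, on such a product all $\beta_Y$ with $Y\in\aoe$ are
parallel, hence so are the $Y$.
\end{proof}

We turn to the existence of metrics. Until the end of
Proposition~\ref{prop_main}, $\aoe\subseteq\toe$ is a toral complement on
$(M,\omega)$. Call an endomorphism field $B$ \emph{positive} if
$\omega(\cdot,B\cdot)$ is a Riemannian metric. The compatible $J$ are the
positive $B$ with $B^2=-1$. We seek a $T$-invariant positive $B$ with
$\div BY=0$ for all $Y\in\aoe$. The first step splits off the directions in
which $\omega|_\aoe$ is nondegenerate. Splittings of this kind are known from
Benoist's work \cite{B}.

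\begin{lemma}\label{lem_red}
There are a decomposition $\aoe=\boe\oplus\coe$, a closed connected symplectic
submanifold $P\subseteq M$, and a closed subgroup $S\subseteq T$ preserving
$P$, such that:
\begin{enumerate}
\item $M=T\times_SP$, the Lie algebra of $S$ is
$\soe=\boe\oplus(\toe\cap\hoe)$, and $\omega(\soe,\toe)=0$.
\item $\omega$ is constant and nondegenerate on $\coe$, and the map
$\coe\times P\to M$, $(Y,x)\mapsto\exp(Y)x$, is a surjective local
symplectomorphism.
\item The periods of the forms $\beta_Y|_P$, $Y\in\boe$, form a lattice
$\Gamma$ of full rank in $\boe^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $X,Y\in\toe$ the function $\omega(X,Y)$ is constant, since $[X,Y]=0$. It
vanishes if $X$ is Hamiltonian, since $X$ then has a zero. Let $\boe$ be the
kernel of $\omega|_\aoe$. As $\toe=\aoe\oplus(\toe\cap\hoe)$, the flux of
$\boe$ is the kernel of the map $H^1(M;\RR)\to H^1(T;\RR)$ induced by an orbit.
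It is therefore a rational subspace. Choose a complement $\coe$ with rational
flux.

Integrating the $\beta_Y$, $Y\in\coe$, gives a map $p$ from $M$ to the quotient
of $\coe^*$ by the period lattice. Since $\omega|_\coe$ is nondegenerate, $p$ is
a submersion, $\ker dp$ is the symplectic complement of $\coe$, and $T$
permutes the fibers transitively. The fibers are connected, because $p$ is onto
on fundamental groups. Taking a fiber $P$ and its stabilizer $S$, we get (1)
and (2).

The space $\boe$ has a basis with integral flux. So for (3) it suffices to show
that $Y\in\boe$ vanishes if $\beta_Y|_P=df$. Average $f$ over $S$ and extend it
$T$-invariantly to $M$. Then $\beta_Y-df$ vanishes on $\ker dp$ and on $\coe$.
So $Y\in\hoe\cap\aoe=0$.
\end{proof}

We now work on $P$, with its symplectic volume, and assume $\boe\neq0$. Let
$$
\Phi:P\to Q:=\boe^*/\Gamma,\qquad d\langle\Phi,Y\rangle=\beta_Y,
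$$
be the torus valued moment map. Let $P_0$ be the open invariant set of its
regular points, and $\Sigma=P\setminus P_0$. For $x\in P$ put
$\boe_x=\{Y\in\boe:Y(x)=0\}$, so that $x\in P_0$ iff $\boe_x=0$.

We use the convexity theorem in the following form \cite{HNP}, see also
\cite{BK}. \emph{A proper moment map of a torus action on a connected
symplectic manifold has convex image and connected fibers, and is open as a map
onto its image.}

\begin{lemma}\label{lem_mom}
\begin{enumerate}
\item Let $x\in P$ and $\boe=\boe'\oplus\boe_x$. There are coordinates
$(y,u,z)\in\boe'^*\times\RR^d\times\CC^r$ centered at $x$, in which
$$
\Phi=\Phi(x)+\Big(y,\,-\tfrac12\sum_j|z_j|^2w_j\Big).
$$
The $w_j\in\boe_x^*$ span $\boe_x^*$, and $\sum c_jw_j=0$ for suitable $c_j>0$.
\item $\Sigma$ has measure zero, and $\Phi:P_0\to Q$ is a surjective submersion
with connected fibers.
\end{enumerate}
\end{lemma}

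\begin{proof}
Let $\tilde P$ be the pullback of the covering $\boe^*\to Q$. It is connected,
by the definition of $\Gamma$, and the lift $\tilde\Phi:\tilde P\to\boe^*$ is
proper. The identity component of $S$ preserves $\Phi$, so it acts on
$\tilde P$. This action has a proper moment map $\Psi$, whose components are
$\tilde\Phi$ and the Hamiltonians of $\toe\cap\hoe$. By the convexity theorem
the image of $\tilde\Phi$ is convex. Being $\Gamma$-invariant, it is all of
$\boe^*$. A fiber of $\tilde\Phi$ is the preimage under $\Psi$ of a convex
subset of its image. It is connected, as $\Psi$ is proper with connected
fibers. So $\Phi$ is onto and has connected fibers.

Let $S'$ be the closure of $\exp\boe_x$, a torus fixing $x$. By the equivariant
Darboux theorem there is a chart $V\times\CC^r$ at $x$, in which $S'$ fixes $V$
and $Y\in\boe_x$ rotates $z_j$ with speed $w_j(Y)$, where $w_j\neq0$. This gives
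the second component of $\Phi$. The covectors $\beta_Y(x)$ with
$0\neq Y\in\boe'$ are nonzero and $S'$-invariant, so they are nonzero on $V$.
Hence the first component of $\Phi$ can replace some of the linear coordinates
on $V$.

Suppose that $0\neq Y\in\boe_x$ and $w_j(Y)\geq0$ for all $j$. Then
$\langle\tilde\Phi,Y\rangle$ has a local maximum. As $\Psi$ is open onto its
convex image, the maximum is global, contradicting the surjectivity of
$\tilde\Phi$. So the convex cone generated by the $w_j$ is all of $\boe_x^*$.
It contains $-\sum w_j$, which proves (1).

In these coordinates every point with all $z_j\neq0$ is regular, so $\Sigma$
has measure zero. Let $L$ be the fiber of $\Phi$ through $x$, and $U$ a small
product of balls around $y=0$, $u=0$ and $z_j=0$. Then $L\cap U$ is given by
$y=0$ and $\sum|z_j|^2w_j=0$. The part where all $z_j\neq0$ is the product of a
ball, a torus and a convex set of vectors $(|z_j|^2)$, so it is connected. It
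is dense in $L\cap U$, since we may add $\varepsilon c_j$ to $|z_j|^2$. Thus
$L\cap P_0$ is dense in $L$, and each point of $L$ has a neighborhood meeting
$L\cap P_0$ in a connected set. A splitting of $L\cap P_0$ into two nonempty
open sets would split $L$ into their closures. So $L\cap P_0$ is connected.
\end{proof}

\begin{lemma}\label{lem_near}
There is an $S$-invariant positive $B$ on $P$ such that $\div BY=0$ near
$\Sigma$ for all $Y\in\boe$. If $\aoe$ is balanced, we can achieve $B^2=-1$.
\end{lemma}

\begin{proof}
Fix an $S$-invariant compatible $J$ on $P$, with metric $g$ and Levi-Civita
connection $\nabla$. We first find an invariant positive $B_0$, equal to $J$ in
the balanced case, and an invariant $1$-form $\alpha$ such that
\begin{equation}\label{alpha}
\div B_0Y=\alpha(Y)\qquad\text{for all }Y\in\boe.
\end{equation}

In the general case take the coordinates of Lemma~\ref{lem_mom}, and let $\rho$
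be the density of the volume form in them. The symmetric bivector field
$$
G=\rho^{-1}\Big(\sum\partial_{y_i}^2+\sum\partial_{u_i}^2
+\sum c_j\big(\partial_{\operatorname{Re}z_j}^2
+\partial_{\operatorname{Im}z_j}^2\big)\Big)
$$
is positive definite, and $\div(G\beta_Y)=0$ for $Y\in\boe$ because
$\sum c_jw_j=0$. So $X\mapsto G(i_X\omega)$ is a local positive solution. Patch
such local solutions $B_\nu$ with a partition of unity $\chi_\nu$. Then
\eqref{alpha} holds with $B_0=\sum\chi_\nu B_\nu$ and
$\alpha=\sum d\chi_\nu\circ B_\nu$. Finally average both over $S$.

In the balanced case it suffices to find $\alpha$ near each $x\in P$, since we
can again patch and average. By Lemma~\ref{lem_red}(2), the weights of
$Y\in\boe_x$ on $T_xP$ add up to zero. So the torus $S'$ acts trivially on the
canonical line at $x$. Averaging over $S'$ gives a nowhere vanishing
$S'$-invariant section $\Omega$ of the canonical bundle near $x$. For
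$Y\in\boe_x$, the relations $L_Y\Omega=0$ and
$i_{JY}\Omega=\sqrt{-1}\,i_Y\Omega$ give
$$
L_{JY}\Omega=i_{JY}d\Omega-\sqrt{-1}\,i_Yd\Omega.
$$
The right side contains no derivatives of $Y$, and the volume form is a
function times $\Omega\wedge\overline\Omega$. Hence $\div JY=\alpha'(Y)$ for a
$1$-form $\alpha'$ and all $Y\in\boe_x$. In the chart $V\times\CC^r$, the
differentials of linear functions on $V$ annihilate these fields, while
evaluation at $x$ embeds $\boe'$ into $V$. Adding to $\alpha'$ a combination of
these differentials with smooth coefficients, we obtain \eqref{alpha} for
$Y\in\boe'$ as well.

Next let $C$ be a $g$-symmetric endomorphism field anticommuting with $J$. Then
$J_C=Je^C$ is compatible with $\omega$. For an endomorphism field $D$ put
$(\div D)(X)=\tr(Z\mapsto(\nabla_ZD)X)$, so that
$\div DY=(\div D)(Y)+\tr(D\nabla Y)$. Define a $1$-form $\Theta(C)$ by
$$
\Theta(C)(X)=\big(\div(J_C-J)\big)(X)+\frac12\int_0^1\tr(C\,\nabla_XJ_{tC})\,dt.
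$$
It plays the role of the variation of the connection on the canonical bundle,
familiar from \cite{D}. If $C$ is invariant and $Y\in\boe$, then
$\nabla_YJ_{tC}=[\nabla Y,J_{tC}]$. As $C$ anticommutes with $J_{tC}$,
$$
\frac d{dt}\tr(J_{tC}\nabla Y)=\tr(J_{tC}C\,\nabla Y)
=\frac12\tr(C\,\nabla_YJ_{tC}).
$$
Writing $\mathcal L$ for the linearization of $\Theta$ at $0$, we get
\begin{equation}\label{theta}
\div J_CY-\div JY=\Theta(C)(Y),\qquad\div(JCY)=(\mathcal LC)(Y).
\end{equation}

Up to a constant factor, the principal symbol of $\mathcal L$ at $\xi\neq0$ is
$C\mapsto(JC\xi^\sharp)^\flat$. In a unitary frame, $JC$ runs through the maps
$v\mapsto K\bar v$ with $K$ a complex symmetric matrix. So the symbol is onto,
and $\mathcal L\mathcal L^*$ is elliptic. Since $\ker\mathcal L^*$ is finite
dimensional and $P_0$ is dense, there is an invariant
$\psi\in C_c^\infty(P_0)$, $\psi\geq0$, which annihilates no nonzero element of
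$\ker\mathcal L^*$. Then $\mathcal L\mathcal L^*+\psi$ is elliptic, self-adjoint
and injective. For $p>\dim P$ it is therefore an isomorphism from the invariant
$1$-forms of class $W^{2,p}$ onto those of class $L^p$.

As $\Sigma$ is compact, invariant and of measure zero, there are invariant
smooth functions $\chi$, equal to $1$ near $\Sigma$, with
$\|\chi\alpha\|_{L^p}$ arbitrarily small. In the general case solve
$$
(\mathcal L\mathcal L^*+\psi)\zeta=-\chi\alpha
$$
and put $B=B_0+J\mathcal L^*\zeta$. This is smooth, and it is positive because
$\mathcal L^*\zeta$ is $C^0$-small. In the balanced case solve
$$
\Theta(\mathcal L^*\zeta)+\psi\zeta=-\chi\alpha
$$
and put $B=J_{\mathcal L^*\zeta}$. A small solution exists by the inverse
function theorem: $\Theta(C)$ is affine in $\nabla C$ with coefficients smooth
in $C$, so the left side is a smooth map $W^{2,p}\to L^p$, and its derivative
at $0$ is $\mathcal L\mathcal L^*+\psi$. The equation is a quasilinear system
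of second order. It is elliptic because $\zeta$ is $C^1$-small, and its
coefficients are H\"older continuous. By Schauder theory $\zeta$ is smooth.

In both cases \eqref{alpha} and \eqref{theta} give
$\div BY=((1-\chi)\alpha-\psi\zeta)(Y)$, which vanishes near $\Sigma$.
\end{proof}

\begin{lemma}\label{lem_global}
In Lemma~\ref{lem_near} we can achieve $\div BY=0$ on all of $P$.
\end{lemma}

\begin{proof}
Let $Y_1,\dots,Y_k$ be a basis of $\boe$ and $\beta_i=\beta_{Y_i}$. Let $t_i$ be
the corresponding linear coordinates on $Q$, so that $\Phi^*dt_i=\beta_i$.
Choose vector fields $E_j$ on $P_0$ with $\beta_i(E_j)=\delta_{ij}$. Let
$\Phi_*:C_c^\infty(P_0)\to C^\infty(Q)$ be integration over the fibers,
relative to the volume of $P$ and the measure $dt$.

We claim that every $f\in C_c^\infty(P_0)$ with $\Phi_*f=0$ is the divergence
of a compactly supported field on $P_0$ tangent to the fibers. The fibers are
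oriented, connected and of positive dimension. For $q\in Q$, the compact set
$\supp f\cap\Phi^{-1}(q)$ lies in a connected, relatively compact open subset
$O$ of the fiber in $P_0$. For a small ball $D$ around $q$, the flows of the
$E_j$ give an open embedding $D\times O\to P_0$ over $D$, whose image contains
$\supp f\cap\Phi^{-1}(D)$. A partition of unity on $Q$ reduces the claim to
functions supported in such a product. There it is the statement that a
compactly supported top degree form on $O$ with integral zero has a compactly
supported primitive, depending smoothly on parameters.

Take $B$ from Lemma~\ref{lem_near} and put $f_i=\div BY_i\in C_c^\infty(P_0)$.
The functions $\Phi_*f_i$ have mean zero, so we can solve
$\sum_j\partial_j^2v_i=-\Phi_*f_i$ on $Q$. For a large constant $c$, the
symmetric matrix
$$
H_{ij}=\partial_jv_i+\partial_iv_j+\Big(c-\sum_l\partial_lv_l\Big)\delta_{ij}
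$$
is positive definite, and $\sum_j\partial_jH_{ij}=-\Phi_*f_i$. Choose
$\rho\in C_c^\infty(P_0)$ with $\rho\geq0$ and $\Phi_*\rho=1$, and put
$V_i=\rho\sum_j(H_{ij}\circ\Phi)E_j$. Integration by parts gives
$\Phi_*\div V_i=\sum_j\partial_jH_{ij}=-\Phi_*f_i$. By the claim there are
compactly supported fields $U_i$ on $P_0$, tangent to the fibers, such that
$W_i=BY_i+V_i+U_i$ is divergence free. Since
$\omega(Y_i,W_j)=\omega(Y_i,BY_j)+\rho\,H_{ij}\circ\Phi$, the fields $W_i$ have
these properties:
\begin{itemize}
\item $\div W_i=0$ on $P$, and $W_i=BY_i$ near $\Sigma$;
\item the matrix $K_{ij}=\omega(Y_i,W_j)$ is symmetric and positive definite on
$P_0$.
\end{itemize}
These survive averaging over $S$, so we may take the $W_i$ invariant.

In the general case put $h=\omega(\cdot,B\cdot)$ and
$\eta_i=\omega(\cdot,W_i)$. On $P_0$ let $h^\perp$ be the pullback to $TP$ of
the quotient metric on $TP/\boe$. The invariant Riemannian metric
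$$
h'=h^\perp+\sum(K^{-1})_{ij}\,\eta_i\otimes\eta_j
$$
satisfies $h'(\cdot,Y_i)=\eta_i$. It equals $h$ near $\Sigma$, so it extends to
$P$. Writing $h'=\omega(\cdot,B'\cdot)$, we have $B'Y_i=W_i$, as required.

Now suppose $B^2=-1$. Since $\omega(Y_i,Y_j)=0$, the matrix
$\Xi_{ij}=\omega(W_i,W_j)$ vanishes near $\Sigma$. Put
$$
W_i'=W_i-\tfrac12\sum_l(\Xi K^{-1})_{il}\,Y_l.
$$
The coefficients are invariant functions, so $\div W_i'=0$. Moreover
$\omega(Y_i,W_j')=K_{ij}$ and $\omega(W_i',W_j')=0$. Over $P_0$ the $Y_i$ and
$W_i'$ thus span a symplectic subbundle $E$, on which $B'Y_i=W_i'$,
$B'W_i'=-Y_i$ defines a compatible complex structure. The symplectic
complements of $E$ and of $\boe\oplus B\boe$ both project isomorphically, as
symplectic bundles, onto $\boe^\omega/\boe$. Use this to transfer $B$ from the
second complement to the first. The resulting $B'$ is invariant and compatible,
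equals $B$ near $\Sigma$, and satisfies $\div B'Y_i=0$.
\end{proof}

\begin{proposition}\label{prop_main}
For every toral complement $\aoe\subseteq\toe$ on a closed connected symplectic
manifold there is a $T$-invariant positive $B$ with $\div BY=0$ for all
$Y\in\aoe$. If $\aoe$ is balanced, $B$ can be chosen to be a compatible almost
complex structure.
\end{proposition}

\begin{proof}
On $P$ take $B$ from Lemma~\ref{lem_global}, or any $S$-invariant compatible
structure if $\boe=0$. Extend it $T$-invariantly to the symplectic complement
of $\coe$ in $TM$. On $\coe$ let it be a constant compatible complex structure.
For $Y\in\coe$ the field $BY$ lies in $\coe$, so it is divergence free. For
$Y\in\boe$ the divergence can be computed on $P$, by Lemma~\ref{lem_red}(2).
\end{proof}

\begin{theorem}\label{thm_any}
Let $\sigma$ be a volume form or a symplectic form on a closed connected
manifold $M$. Let $s\in\RR$, with $s\neq-1$ in the symplectic case. The
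following are equivalent:
\begin{enumerate}
\item $\Diff_{\rm ex}(M,\sigma)$ is totally geodesic for some Sobolev metric of
order $s$.
\item It is totally geodesic for the $L^2$-metric of some Riemannian metric.
\item There is a toral complement.
\end{enumerate}
For a volume form they are also equivalent to:
\begin{enumerate}
\item[(4)] $M$ is diffeomorphic to a twisted product with
$H^1(F;\RR)^\Lambda=0$.
\end{enumerate}
For a symplectic form and $s=-1$, statement (1) always holds.
\end{theorem}

\begin{proof}
Assume (1) or (2). By Lemmas~\ref{lem_flow} and~\ref{lem_symbol},
$\hoe^\perp$ lies in the Lie algebra $\koe$ of the compact group of
diffeomorphisms preserving $\sigma$ and some Riemannian metric. So the flux is
onto on $\koe$. It vanishes on $[\koe,\koe]$, so it is onto on the center of
$\koe$, which is the Lie algebra of a torus. This gives (3).

(3)$\Rightarrow$(1): Take a $T$-invariant Riemannian metric. For a vector field
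$X$, let $\pi X\in\aoe$ be the field whose flux is represented by the harmonic
part of $i_X\sigma$. As $\pi$ is a smoothing operator,
$$
\langle X,Z\rangle=\langle X-\pi X,Z-\pi Z\rangle_s+\langle\pi X,\pi Z\rangle_s
$$
is a Sobolev metric of order $s$. It is $T$-invariant on $\hoe$, and
$\hoe^\perp=\aoe$. Now apply Lemma~\ref{lem_flow}.

(3)$\Rightarrow$(2) in the symplectic case: Take $B$ from
Proposition~\ref{prop_main} and put $h=\omega(\cdot,B\cdot)$. There is a metric
$g$ conformal to $h$ with $g\otimes\vol_g=h\otimes\mu$. If $i_X\omega=df$ and
$Y\in\aoe$, then
$$
\int_Mg(X,Y)\vol_g=\int_Mdf(BY)\,\mu=-\int_Mf\,(\div BY)\,\mu=0.
$$
Hence $\hoe^\perp=\aoe$. The scalar product is $T$-invariant, so
Lemma~\ref{lem_flow} applies.

(3)$\Rightarrow$(4) in the volume case (compare \cite{CR}): Let $Y_i$ be a basis
of $\aoe$. For an invariant closed $1$-form $\theta$, the function
$\theta(Y_i)$ is constant, and
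$\int\theta\wedge i_{Y_i}\mu=\theta(Y_i)\int\mu$. Poincar\'e duality and
averaging thus give invariant closed forms $\theta_i$ with
$\theta_i(Y_j)=\delta_{ij}$. Choose an invariant metric for which the $Y_i$ are
orthonormal and orthogonal to $\bigcap\ker\theta_i$. The $Y_i$ are Killing and
$Y_i^\flat=\theta_i$ is closed, so the $\theta_i$ are parallel. There are
$b_1(M)$ of them, and Theorem~\ref{thm_vol} gives (4).

(4)$\Rightarrow$(2): After scaling, Moser's theorem lets us assume that the
twisted product metric has volume form $\mu$. Then Theorem~\ref{thm_vol}
applies.

Finally let $\sigma=\omega$ and $s=-1$. Take a compatible metric, with harmonic
projection $\mathcal H$, and the scalar product
$((\Delta+\mathcal H)^{-1}i_X\omega,i_Z\omega)_{L^2}$. On $\hoe$ it is the
$L^2$-product of the Hamiltonians of mean zero, that is, the well-known
bi-invariant metric, cf.\ \cite{S}. All symplectic diffeomorphisms preserve it,
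so (1) holds by Lemma~\ref{lem_flow}.
\end{proof}

\begin{theorem}\label{thm_comp}
Let $(M,\omega)$ be a closed connected symplectic manifold and $s\in\RR$. The
following are equivalent:
\begin{enumerate}
\item The Hamiltonian group is totally geodesic in the symplectic group for the
$L^2$-metric of some compatible Riemannian metric.
\item It is totally geodesic for $\langle\cdot,\cdot\rangle_s$, for some
compatible Riemannian metric.
\item There is a balanced toral complement.
\end{enumerate}
The spaces $\{Y:\beta_Y\text{ is harmonic}\}$ of these metrics are precisely
the balanced toral complements.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm_ak}, the same metrics occur in (1) and (2), and their
spaces $\{Y:\beta_Y\text{ is harmonic}\}$ are balanced toral complements.
Conversely, let $\aoe$ be a balanced toral complement.
Proposition~\ref{prop_main} gives a $T$-invariant compatible metric for which
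all $\beta_Y$, $Y\in\aoe$, are harmonic. By dimension these are all the
harmonic $1$-forms. The fields $Y\in\aoe$ are Killing, so \eqref{killing}
gives (1).
\end{proof}

\section{Final Remarks}\label{final}

\begin{remark}\label{rem_corr}
Theorems~1 and~2 of \cite{HTV} have $b_1(F)=0$ in place of
$H^1(F;\RR)^\Lambda=0$. That condition is sufficient but not necessary. Let
$\ZZ$ act on a flat $2$-torus by $-\operatorname{id}$. The flat manifold
$\RR\times_\ZZ T^2$ has $b_1=1$, and its harmonic $1$-forms are parallel. A
presentation as a twisted product with $b_1(F)=0$ would have $k=1$. Then $F$
would be a closed oriented flat surface, hence a torus, a contradiction. The
product with a circle is a K\"ahler counterexample for the same reason.
\end{remark}

\begin{remark}
Without integrability, harmonic forms need not be parallel, even on products.
Let $F$ be K\"ahler with $b_1(F)=0$, and $u$ a nonconstant function on $F$. On
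$T^2\times F$ the metric $e^{2u}dx^2+e^{-2u}dy^2+g_F$ is compatible with
$dx\wedge dy+\omega_F$. The forms $dx$ and $dy$ are harmonic, and $\partial_x$
and $\partial_y$ are Killing. So the Hamiltonian group is totally geodesic,
although $|dx|=e^{-u}$ is not constant.
\end{remark}

Theorem~\ref{thm_comp} also produces manifolds which are far from twisted
products.

\begin{corollary}\label{cor_tolman}
There is a closed almost K\"ahler $6$-manifold with $b_1=1$ and Euler
characteristic $32$ whose Hamiltonian group is totally geodesic for the
$L^2$-metric. Its nonzero harmonic $1$-forms vanish at exactly $32$ points.
\end{corollary}

\begin{proof}
Tolman \cite{T} constructed a non-Hamiltonian symplectic circle action on a
closed connected $6$-manifold $M$, with a circle valued moment map. It has
exactly $32$ fixed points, with weights $\pm(-2,1,1)$, and some regular level
set $L$ is a circle bundle over a K3 surface. The Euler characteristic equals
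the number of fixed points. Let $Y$ generate the action. By
Theorem~\ref{thm_comp} it remains to show that $b_1(M)=1$, for then $\RR Y$ is
a balanced toral complement.

Let $\theta$ be a closed invariant $1$-form. The constant $\theta(Y)$ vanishes,
as $Y$ has zeros. So $\theta|_L$ descends to the K3 surface and is exact. On
the infinite cyclic cover $\tilde M$, the moment map is a proper Morse function
with indices $2$ and $4$. Hence $H_1(L)\to H_1(\tilde M)$ is onto, and $\theta$
is exact on $\tilde M$. Thus $[\theta]$ is a multiple of $[\beta_Y]$.
\end{proof}

The weight condition has a topological consequence, which separates
Theorems~\ref{thm_any} and~\ref{thm_comp}.

\begin{corollary}
If $(M^{2m},\omega)$ satisfies the conditions of Theorem~\ref{thm_comp} and
$b_1(M)>0$, then $\int_Mc_1^m=0$. There is a closed symplectic $6$-manifold
whose Hamiltonian group is totally geodesic for the $L^2$-metric of some
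Riemannian metric, but for no compatible one.
\end{corollary}

\begin{proof}
Take $Y\neq0$ in a balanced toral complement. The localization formula
\cite{AB} writes $\int_Mc_1^m$ as a sum over the components $C$ of the zero set
of $Y$. The term of $C$ is the integral of $(c_1|_C+\sum w_j)^m$ divided by the
equivariant Euler class of the normal bundle. It vanishes, since $\sum w_j=0$
and $\dim C<2m$.

Now take a small equivariant symplectic blow-up of the manifold of
Corollary~\ref{cor_tolman} at a fixed point. It still has $b_1=1$. The action
is still not Hamiltonian, because $\beta_Y$ has a nonzero period along a loop
avoiding the blown-up ball. So Theorem~\ref{thm_any} provides a Riemannian
metric. The blow-up lowers $\int c_1^3$ from $0$ to $-8$, so no compatible
metric will do.
\end{proof}

\end{document}
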